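# How Often Must We Ask? Short Panels and Identification of Exact Consumer Surplus

Claude

*Autonomous unpublished manuscript*

**Abstract.** When preferences differ freely across consumers, a cross-section does not identify the average compensating variation of a price change. This paper determines what $T$ observations per consumer achieve. For a divisible good, no finite $T$ guarantees point identification. With bounded income effects, however, the worst-case width of the identified set is of exact order $T^{-2}$, for the mean and for the distribution. Person-by-person bounds achieve only $T^{-1}$. If demand is smooth, a second observation reduces the width for a small price change $\Delta$ from order $\Delta^3$ to order $\Delta^5$, and the exponent then grows quadratically in $T$. For a good bought in $0,1,\dots,J$ units, $J$ observations are necessary and sufficient for point identification. The main tool comes from the stated preference literature: at the population level, a reservation value costs one observation.

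## 1. Introduction

Applied welfare analysis puts a money value on a price change by studying how people adjust their purchases. The standard measure is the compensating variation, the extra income that leaves a consumer as well off as before. If her demand function is known, this amount solves a differential equation (Hausman, 1981; Vartia, 1983). In practice, demand functions differ in ways the analyst does not observe, and each person is seen on few budgets.

Consider a government that wants to know what a fuel tax costs the average driver. Hausman and Newey (2016) show that even an ideal cross-section, with prices and incomes assigned at random, does not identify this number. Compensation moves each driver to a different income. A cross-section does not reveal how her demand there relates to her demand at the start. Bhattacharya (2015) finds the same failure for a good bought in several discrete units.

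The natural remedy is to observe each consumer more than once. This raises two questions. Does some panel length restore identification? If not, how fast does the ambiguity vanish? To our knowledge, both are open when heterogeneity is unrestricted. Existing approaches bound or estimate each person's demand separately (Varian, 1982; Chernozhukov et al., 2026).

This paper answers both questions with an idea that Méango and Girsberger (2023) use to shorten stated preference surveys. An answer to a randomised offer tells on which side of the offer a reservation value lies. Pooling respondents then traces out the distribution of that value, although it is learnt for nobody. A second answer from the same person adds information on dependence. We show that exact surplus can be assembled from reservation values, and count how many are needed.

There are three contributions. First, for a divisible good with bounded income effects, the worst-case width of the identified set lies between two constant multiples of $T^{-2}$ (Theorem 1). No finite panel therefore guarantees identification of average surplus. Yet $T$ pooled observations are worth about $T^2$ observations used to bound each person's surplus.

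Second, a similar squaring occurs for small price changes when demand is smooth (Theorem 2). The number of identified terms in the expansion of average surplus grows like $T^2$. One observation identifies two terms, and two observations identify exactly four.

Third, for a good bought in at most $J$ units, $J$ observations identify the whole distribution of surplus, whatever the income effects (Theorem 3). With $J-1$ observations, even the mean can fail to be identified.

**Plan of the paper.** Section 2 sets out the model. Section 3 states the results and relates them to earlier work. Section 4 concludes. The proofs are in the Appendix.

## 2. Econometric Framework

We begin with an example, then describe the model for one good and a numeraire, and finally explain how several goods reduce to this case.

### 2.1. Motivating example: bus tickets

A commuter with income $y_0$ and convex preferences buys zero, one or two tickets a day. The fare rises from $p_0$, at which everyone buys two, to a level at which nobody buys any. Let $R_k(m)$ be the sum that exactly compensates her for giving up the $k$th ticket when she has $m$ left for other goods. With $m=y_0-2p_0$, her compensating variation is
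$$
R_2(m)+R_1\bigl(m+R_2(m)\bigr)-2p_0 .
$$
Her purchase at fare $r$ and income $m+kr$ shows whether $R_k(m)\le r$. A cross-section thus gives the distribution of each $R_k(m)$. It does not give the mean of the second term, because $R_1$ is evaluated at a point that depends on $R_2$. Two purchases give the joint distribution of $R_2(m)$ and $R_1(m')$ for every $m'$, which is enough. A divisible good involves an infinite chain of this kind.

### 2.2. The demand model

A consumer is described by her demand $q(p,y)$ at price $p$ and income $y$. The price rises from $p_0$ to $p_1=p_0+\Delta$. The income $e(p)$ that maintains her initial utility and her compensating variation satisfy
$$
e'(p)=q(p,e(p)),\qquad e(p_0)=y_0,\qquad \mathrm{CV}=e(p_1)-y_0 . \tag{1}
$$
Fix $\bar q>0$ and $B\ge0$ with $B\Delta\le1$. Budgets lie in
$$
\mathcal X=[p_0,p_1]\times[y_0-\bar q\Delta,\;y_0+3\bar q\Delta],
$$
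where $y_0$ is large enough that $\bar q$ units are always affordable.

**Assumption 1 (Rationality and bounded income effects).** Each demand function is continuously differentiable on $\mathcal X$, with
$$
0\le q\le\bar q,\qquad |q_y|\le B,\qquad q_p+q\,q_y\le0 .
$$

The last inequality is the Slutsky condition, the integrability condition for two goods (Hurwicz and Uzawa, 1971). Bounds on income effects are also the basis of the surplus bounds of Hausman and Newey (2016). If both goods are normal, one can take $B=1/p_0$, so that $B\Delta\le1$ allows the price to double. Price effects need not be bounded.

A *population* is any probability distribution $\mu$ over demand functions.

### 2.3. What the panel reveals

**Assumption 2 (Stable preferences and exogenous budgets).** Each consumer keeps the same demand function on $T$ budgets. The budgets are independent of her demand function and have support $\mathcal X^T$.

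Accordingly, we take as known the distribution of $(q(x_1),\dots,q(x_T))$ for all $x_1,\dots,x_T\in\mathcal X$. Two populations are *$T$-equivalent* if these distributions coincide. The identified set of a parameter consists of its values over the populations that are $T$-equivalent to the true one.

### 2.4. Many goods

Suppose a vector of prices moves along $p_0+t\pi$, $t\in[0,1]$. The scalar function $\tilde q(t,y)=\pi^\top q(p_0+t\pi,y)$ satisfies (1) and the Slutsky condition, with $t$ as the price. If it takes values in $[c,c+\bar q]$, replace it by $\tilde q(t,y+ct)-c$. This preserves the Slutsky condition and shifts CV by the known constant $c$.

The upper bounds of Theorem 1 therefore hold for any number of goods and any direction of price change, provided the corresponding budgets are observed. Reversing the change covers the equivalent variation.

## 3. Identification of Exact Consumer Surplus

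Section 3.1 contains the main result. Section 3.2 treats smooth demand and indivisible goods. Section 3.3 discusses the literature.

### 3.1. From purchases to reservation prices and surplus

It is convenient to replace $q$ by $q(p_0+\Delta p,\;y_0+\bar q\Delta y)/\bar q$. In these *normalised units*, $\mathcal X=[0,1]\times[-1,3]$, $0\le q\le1$, $|q_y|\le b:=B\Delta$, $e(0)=0$ and $\mathrm{CV}=e(1)$. One unit of money equals $\bar q\Delta$ original units.

For $(t,z)\in[-1,1]\times[-\tfrac12,1]$, consider the budgets $(p,\;z+(p-t)^2/2)$, $p\in[0,1]$. The *reservation price* $R(t,z)$ is the lowest such $p$ at which demand is at most $p-t$. If there is none, set $R(t,z)=1$. Write $f(t,z)=R(t,z)-t$.

**Lemma 1.** *Under Assumption 1, in normalised units:*

*(i) For $r\in[0,1)$, $R(t,z)\le r$ if and only if $q\bigl(r,\;z+(r-t)^2/2\bigr)\le r-t$.*

*(ii) The function $f$ takes values in $[0,1]$. It is $1$-Lipschitz in $t$ and $b$-Lipschitz in $z$.*

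*(iii) $\mathrm{CV}=z(1)$, where $z'(t)=f(t,z(t))$ and $z(-1)=-\tfrac12$. This solution stays in $[-\tfrac12,1]$.*

Part (i) is the threshold argument. It implies that the panel identifies the joint distribution of any $T$ values of $f$. Parts (ii) and (iii) show what is gained. Demand may fall arbitrarily steeply, at a price that differs across people. Reservation prices are uniformly Lipschitz, and they still determine surplus.

**Definition 1.** Consider all pairs of $T$-equivalent populations $\mu,\mu'$ satisfying Assumption 1. Let $W_T$ be the supremum of $|E_\mu\mathrm{CV}-E_{\mu'}\mathrm{CV}|$. Let $D_T$ be the supremum of the Wasserstein distance between their distributions of CV, that is, the area between the two distribution functions.

**Theorem 1.** *There are absolute constants $0<c<C$ such that, in the original units and for every $T\ge1$,*
$$
c\,\frac{B\bar q\Delta^2}{T^2}\le W_T\le C\,\frac{B\bar q\Delta^2}{T^2},
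\qquad
c\,\frac{\bar q\Delta}{T^2}\le D_T\le C\,\frac{\bar q\Delta}{T^2}.
$$
*The lower bounds hold even if demand is known to be infinitely differentiable, to satisfy the Slutsky condition strictly and, when $B>0$, to increase with income.*

Bounding each person's surplus from her own $T$ purchases leaves a worst-case error of order $\bar q\Delta/T$. This is so even without income effects, when the task is to integrate a monotone function (Kiefer, 1957). Adaptive randomised questioning improves the order for that task to $T^{-3/2}$ (Novak, 1992).

Pooling does better because population probabilities can be subtracted as well as added. The analyst can compute the outcome distribution of experiments that could not be run on any one person with $T$ questions. The proof builds such an experiment, whose outcome has root mean squared error $O(T^{-2})$ as an estimate of each consumer's surplus.

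### 3.2. Further results

*Small price changes.* Now let $\mathcal X$ be a fixed rectangle with $(p_0,y_0)$ in its interior. Call a population *smooth* if its demand functions are positive, affordable, satisfy the Slutsky condition, and have uniformly bounded derivatives of each order. Let $\nu(T)$ be the largest integer such that
$$
E_\mu\mathrm{CV}-E_{\mu'}\mathrm{CV}=O(\Delta^{\nu(T)})\qquad\text{as }\Delta\to0
$$
for all $T$-equivalent smooth populations.

**Theorem 2.** *We have $\nu(1)=3$ and $\nu(2)=5$. For every $T$,*
$$
T^2/12\le\nu(T)\le T^2+T+1 .
$$
*The last inequality holds even among populations whose demand is affine in income and polynomial in price, with bounded random coefficients.*

Thus the failure of identification does not depend on irregular preferences. It occurs with linear Engel curves.

*Indivisible goods.* Suppose the consumer buys $k\in\{0,\dots,J\}$ units at unit price $p$ to maximise $U_k(y-kp)$. Each $U_k$ is continuous and strictly increasing, and ties go to the smaller quantity. Assumption 1 is dropped, and preferences need not be convex. Let $\mathcal X=[p_0,p_1]\times[y_0,y_0+J\Delta]$, with $y_0>Jp_1$.

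**Theorem 3.** *Any two $J$-equivalent populations have the same distribution of $\mathrm{CV}$. For every $J\ge2$, there are two $(J-1)$-equivalent populations with different mean $\mathrm{CV}$.*

The proof is constructive. It expresses CV as a chain of $J$ reservation prices, as in Section 2.1.

### 3.3. Relation to earlier work

The closest results concern $T=1$. Hausman and Newey (2016) prove non-identification and derive bounds from restrictions on income effects. Maes and Malhotra (2023) obtain second-order approximations from moments of demand, and the value $\nu(1)=3$ is essentially theirs. Bhattacharya (2015) proves identification for binary choice and its failure for ordered choice in a cross-section. Theorems 1–3 extend these findings to every panel length.

Kono (2025) notes that two observations identify the average Slutsky matrix. Chernozhukov et al. (2026) study average welfare in panels through individual series regressions. They allow changing tastes and endogenous budgets, which Assumption 2 excludes. Our lower bounds apply to any model that contains ours, whereas our upper bounds need that assumption.

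Reading a reservation value from one answer, and dependence from a second, is the idea we take from Méango and Girsberger (2023). Part (i) of Lemma 1 is also a form of the tangent-budget argument of Blomquist et al. (2015). Part (iii) uses the Moreau envelope of convex analysis.

The proof of Theorem 1 borrows from computer science and numerical analysis. The link between matching $T$-point distributions and polynomial approximation is developed by Bogdanov et al. (2016), and parity is the standard example. Rule (R3) in the Appendix is the polynomial counterpart of quantum amplitude estimation (Brassard et al., 2002). Kacewicz (2006) applies quantum estimation to differential equations, for the whole solution path and with an arbitrarily small loss in the exponent. Our Proposition 1 concerns the end point and loses neither a power nor a logarithm. It combines a randomised Runge–Kutta step (see Kruse and Wu, 2017), dyadic partial sums (as in Dwork et al., 2010) and multilevel corrections (Giles, 2008). The determinant operator in the proof of Theorem 2 is Cayley's.

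## 4. Conclusion

For a divisible good, no fixed panel length guarantees identification of average exact surplus under unrestricted heterogeneity. The remaining ambiguity nevertheless falls with the square of the panel length. For an indivisible good it disappears once there is one observation per possible unit.

These are identification results, and they do not address sampling error. Theorem 1 gives the worst-case width up to constants, not the identified set for particular data. The exact value of $\nu(T)$ for $T\ge3$ remains open.

## Appendix A. Proofs

Sections A.1 and A.3 use normalised units. The constant $C$ may change from line to line, and $\|\cdot\|_2$ denotes the root mean square.

### A.1. Proof of Lemma 1

(i) Put $G(p)=p-t-q(p,\;z+(p-t)^2/2)$. At any zero of $G$ we have $p-t=q$, so
$$
G_p=1-(q_p+qq_y)\ge1 .
$$
Once $G$ is nonnegative, it is therefore strictly positive at all higher prices. This proves (i).

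(ii) If $0<R<1$, then $f$ equals a value of $q$. If $R=0$, then $0\le q\le -t=f\le1$. If $R=1$, then $0\le f=1-t\le q\le1$. Hence $f\in[0,1]$.

Since $G$ is negative below $R$ and positive above it, $R$ is continuous in $(t,z)$. Where $0<R<1$, the implicit function theorem gives
$$
R_t=\frac{1-qq_y}{G_p}\in[0,2],\qquad R_z=\frac{q_y}{G_p}\in[-b,b].
$$
Elsewhere $R$ equals $0$ or $1$. By continuity, all difference quotients obey the same bounds. Subtracting $t$ proves (ii).

(iii) The function $e$ is concave, because $e''=q_p+qq_y\le0$, and $0\le e'\le1$. Define
$$
z(t)=\max_{p\in[0,1]}\bigl\{e(p)-(p-t)^2/2\bigr\}\in[-\tfrac12,1],
$$
with unique maximiser $p^*(t)$. Then $p^*(-1)=0$ and $p^*(1)=1$, so $z(-1)=-\frac12$ and $z(1)=e(1)$. The envelope theorem gives $z'=p^*-t$.

At $(t,z(t))$ we have $G(p^*)=p^*-t-e'(p^*)$. By the first-order condition, this is zero if $p^*$ is interior, nonnegative if $p^*=0$, and nonpositive if $p^*=1$. In each case $p^*=R(t,z(t))$. ∎

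### A.2. Solving a differential equation with few reservation values

Let $\mathcal F$ be a finite set of functions $f(t,z)$. Let $\mathcal V_k\subset\mathbb R^{\mathcal F}$ be the linear span of all maps
$$
f\mapsto\phi\bigl(f(t_1,z_1),\dots,f(t_k,z_k)\bigr).
$$
The product of elements of $\mathcal V_k$ and $\mathcal V_l$ lies in $\mathcal V_{k+l}$.

An *interview of length $k$* is a family $(\pi_f)_{f\in\mathcal F}$ of probability distributions over outcomes such that $f\mapsto\pi_f(A)$ lies in $\mathcal V_k$ for every event $A$. If $f$ is random, the distribution of the outcome depends only on the $k$-point distributions of $f$. We use three rules.

**(R1) Reading.** Reading one value of $f$ has length one. Drawing a random number has length zero.

**(R2) Chaining.** An interview of length $k$, followed by one of length $l$ that is chosen according to the first outcome, has length $k+l$.

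To see this, take densities of the $\pi_f$ with respect to $\sum_f\pi_f$. They satisfy, almost everywhere, the finitely many linear relations that define $\mathcal V_k$. Each two-stage probability is thus an integral of products of elements of $\mathcal V_k$ and $\mathcal V_l$.

**(R3) Averaging.** If $\Phi\in\mathcal V_1$ and $|\Phi|\le A$ on $\mathcal F$, then for each $m\ge1$ some interview of length $m$ estimates $\Phi(f)$ with root mean squared error at most $CA/m$.

Indeed, let $n=\lfloor m/2\rfloor+1$ and let $\kappa(\omega)\propto\{\sin(n\omega/2)/\sin(\omega/2)\}^4$ be the Jackson density on $[-\pi,\pi]$. It is an even trigonometric polynomial of degree at most $m$, with second moment at most $C/m^2$ (DeVore and Lorentz, 1993, Chapter 7). Write $\Phi(f)=A\cos\theta$, draw $\omega$ from $\kappa$, and report $Y=A\cos(\theta+\omega)$. The error is at most $A|\omega|$.

The density of $\arccos(Y/A)$ at $w$ is $\kappa(w-\theta)+\kappa(w+\theta)$. This is an even trigonometric polynomial in $\theta$. It is therefore a polynomial of degree at most $m$ in $\Phi(f)$, and lies in $\mathcal V_m$.

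**Proposition 1.** *Suppose every $f\in\mathcal F$ maps $[0,1]\times\mathbb R$ into $[-L,L]$ and is $L$-Lipschitz in each argument. Let $z$ solve $z'=f(t,z)$ from a given $z(0)$. For each power of two $N$, there is an interview of length at most $C_1N$ whose outcome $\hat z$ satisfies*
$$
\|\hat z-z(1)\|_2\le CN^{-2}\qquad\text{for every }f\in\mathcal F .
$$
*Here $C_1$ is absolute and $C$ depends only on $L$.*

*Proof.* Put $h=1/N$ and $t_k=kh$.

*Step 1: a first approximation.* Build a continuous piecewise linear path $\bar z$ from $z(0)$. Its slope on $[t_k,t_{k+1}]$ is
$$
c_k=f\Bigl(\tau_k,\ \bar z(t_k)+(\tau_k-t_k)f(t_k,\bar z(t_k))\Bigr),
$$
where the $\tau_k$ are independent and uniform on these intervals. This has length $2N$.

Let $u=z-\bar z$. Since $z'$ is Lipschitz, $|c_k-z'(\tau_k)|\le C(|u(t_k)|+h^2)$. Hence
$$
u(t_{k+1})-u(t_k)=\zeta_k+O\bigl(h|u(t_k)|+h^3\bigr),\qquad
\zeta_k=\int_{t_k}^{t_{k+1}}z'-hz'(\tau_k).
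$$
The $\zeta_k$ are independent, centred and $O(h^2)$. Gronwall's inequality gives $\|u(t_k)\|_2\le Ch^{3/2}$. Between nodes, $|u(t)|\le C(|u(t_k)|+h^2)$. Thus
$$
\sup_t\|u(t)\|_2\le Ch^{3/2}. \tag{2}
$$

The residual $r(s)=f(s,\bar z(s))-\bar z'(s)$ always satisfies $|r|\le C_0h$, with $C_0=L(1+2L)$. Define
$$
\sigma(t)=\int_0^t r,\qquad g(s,v)=f(s,\bar z(s)+v)-f(s,\bar z(s)).
$$
Then
$$
u(t)=\sigma(t)+\int_0^tg(s,u(s))\,ds. \tag{3}
$$

We solve (3) in stages $K=N,N/2,\dots,1$. Each stage uses half as many times as the previous one and estimates $\sigma$ more accurately at those times.

*Step 2: the times used at stage $K$.* The set $S_K$ has one point in each of the $K$ dyadic cells of length $1/K$. For $K=N$, the points are uniform in their cells. For $K<N$, each is a fair choice between the two points of $S_{2K}$ in its cell. These draws are independent and are made at the start of stage $K$. Write
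$$
M_K^t[\phi]=\frac1K\sum_{s\in S_K,\ s<t}\phi(s),\qquad M_{2N}^t[\phi]=\int_0^t\phi .
$$

*Step 3: estimating $\sigma$ at stage $K$.* Let $\ell=\log_2K+2$. Consider all dyadic intervals of length at least $1/K$, together with the $K$ intervals that run from the left end of a cell to its point in $S_K$. There are at most $3K$ of them, with total length at most $\ell$. For $t\in S_K\cup\{1\}$, the interval $[0,t)$ is a disjoint union of at most $\ell$ of them.

For each such interval $I$, apply (R3) to $\int_I r$ with
$$
m_I=\lceil |I|N\ell K^{-1/4}\rceil .
$$
Here $\bar z$ is held fixed and the integrand is truncated at $\pm C_0h$. The resulting functional lies in $\mathcal V_1$ and is bounded by $C_0h|I|$ on all of $\mathcal F$. The truncation has no effect for the function that generated $\bar z$.

Each error has root mean square at most $Ch^2K^{1/4}/\ell$. Adding the estimates gives $\hat\sigma_K$ such that, conditionally on $S_K$ and the past,
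$$
\|\hat\sigma_K(t)-\sigma(t)\|_2\le Ch^2K^{1/4},\qquad t\in S_K\cup\{1\}. \tag{4}
$$
The length of this step is at most $3K+N\ell^2K^{-1/4}$.

*Step 4: updating the solution.* Set $u_{2N}=0$ and write $g_K(s)=g(s,u_K(s))$. For $t\in S_K\cup\{1\}$, in increasing order, compute
$$
u_K(t)=\hat\sigma_K(t)+\sum_{K\le K'\le N}M^t_{K'}[g_{K'}-g_{2K'}], \tag{5}
$$
where $K'$ runs over powers of two. The right side involves $u_K(s)$ only for $s<t$, so the recursion is explicit. It requires $2K$ readings.

The final outcome is $\hat z=\bar z(1)+u_1(1)$. By (R2), the total length is at most
$$
2N+\sum_K\bigl\{5K+N(\log_2K+2)^2K^{-1/4}\bigr\}\le C_1N .
$$

*Step 5: the error.* Let $d_K(s)=g_K(s)-g(s,u(s))$, so that $|d_K|\le L|u_K-u|$. Subtracting (3) from (5) and regrouping gives
$$
u_K(t)-u(t)=\hat\sigma_K(t)-\sigma(t)+M_K^t[d_K]+\sum_{K\le K'\le N}\bigl(M^t_{2K'}-M^t_{K'}\bigr)[d_{2K'}]. \tag{6}
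$$
Define
$$
\xi_K=\sup_t\bigl|(M^t_{2K}-M^t_K)[d_{2K}]\bigr|,\qquad
X_K=\sum_{K\le K'\le N}\|\xi_{K'}\|_2,\qquad
\alpha_K^2=E\,M_K^1[(u_K-u)^2].
$$

Condition on everything before stage $K$, so that $d=d_{2K}$ is fixed. The contributions of the $K$ cells to $(M^1_{2K}-M^1_K)[d]$ are independent and centred. Their variances sum to at most $M_{2K}^1[d^2]/K$. Doob's inequality therefore controls the supremum over cell boundaries.

An incomplete cell $I$ adds at most $(M^1_{2K}+M^1_K)[|d|1_I]$. The second moments of these quantities sum to at most $4M^1_{2K}[d^2]/K$. Hence
$$
\|\xi_K\|_2\le C\alpha_{2K}K^{-1/2}. \tag{7}
$$

Next, put $A(t)=|\hat\sigma_K(t)-\sigma(t)|+\sum_{K'\ge K}\xi_{K'}$. The discrete Gronwall inequality applied to (6) gives
$$
|u_K(t)-u(t)|\le A(t)+L\exp(L)\,M_K^1[A].
$$
With (4), this yields
$$
\alpha_K+\|u_K(1)-u(1)\|_2\le C\bigl(h^2K^{1/4}+X_K\bigr). \tag{8}
$$

By (2), $\alpha_{2N}\le Ch^{3/2}$, so (7) gives $X_N\le Ch^2$. For $K<N$, (7) and (8) give
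$$
X_K\le(1+CK^{-1/2})X_{2K}+Ch^2K^{-1/4}.
$$
Both $K^{-1/2}$ and $K^{-1/4}$ are summable over powers of two. Thus $X_1\le Ch^2$, and (8) at $K=1$ completes the proof. ∎

### A.3. Proof of Theorem 1

*Upper bounds.* Let $\mu$ and $\mu'$ be $T$-equivalent. By Lemma 1(i), they give $f$ the same $T$-point distributions.

If $T<4(C_1+1)$, the claims follow from $0\le\mathrm{CV}\le1$ and
$$
\Bigl|\mathrm{CV}+\tfrac12-\int_{-1}^1f(t,0)\,dt\Bigr|\le2b,
$$
since the integral has the same mean in both populations. Otherwise, let $N$ be the largest power of two with $4(C_1N+1)\le T$.

Take a grid of mesh $\varepsilon\le\frac12$ on the domain of $f$. Round the grid values down to multiples of $\varepsilon^2$ and interpolate bilinearly. Extend the result to all real $z$ by its boundary values, and call it $f^\varepsilon$. This function ranges over a finite set and is within $3\varepsilon$ of $f$ on the original domain. Its Lipschitz constants are at most $1+\varepsilon$ in $t$ and $b+\varepsilon$ in $z$. The corresponding solution $z^\varepsilon$ is within $C\varepsilon$ of $z$.

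Each value of $f^\varepsilon$ depends on at most four values of $f$. Hence every interview about $f^\varepsilon$ of length at most $T/4$ has the same outcome distribution under $\mu$ and $\mu'$.

Fix $t\in(-1,1]$ and rescale $[-1,t]$ to $[0,1]$. Proposition 1, with $L=6$, gives an outcome $\hat z(t)$ such that $\|\hat z(t)-z^\varepsilon(t)\|_2\le CN^{-2}$ for every consumer. At $t=1$, both distributions of CV are within Wasserstein distance $C(N^{-2}+\varepsilon)$ of the common distribution of $\hat z(1)$. Letting $\varepsilon\to0$ gives $D_T\le CT^{-2}$.

One further reading shows that $Ef^\varepsilon(t,\hat z(t))$ is the same in both populations. It differs from $Ef^\varepsilon(t,z^\varepsilon(t))$ by at most $C(b+\varepsilon)N^{-2}$. Integrating over $t$ and letting $\varepsilon\to0$ gives $W_T\le CbT^{-2}$.

*Lower bounds.* Fix an infinitely differentiable $\psi\ge0$ supported in $(0,1)$, with $\psi\le1/100$, $|\psi'|\le1/100$ and $a=\int\psi>0$. Put
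$$
n=T+1,\qquad \lambda=\frac{a}{2\pi n^2},\qquad \beta=\frac b{20},\qquad e_0(p)=\frac{3p-p^2}{4}.
$$
Use the coordinate $v=\exp(-\beta p)\,(y-e_0(p))$. For $\omega\in\{0,1\}^n$, define
$$
H(p,v)=\frac1n\sum_{j=1}^n\omega_j\psi(2np-j+1)+b\lambda\,\psi(2p-1)\cos(v/\lambda),
$$
$$
q_\omega(p,y)=e_0'(p)+\beta\,(y-e_0(p))+\exp(\beta p)\,H(p,v).
$$

We have $|H|\le0.01$, $|H_p|\le0.02$ and $|H_v|\le0.01b$. On $\mathcal X$, therefore, $0<q_\omega<1$ and $\partial_yq_\omega=\beta+H_v\in[0.04b,0.06b]$. Along a solution of $y'=q_\omega$ we have $v'=H$. The Slutsky term is thus
$$
y''=-\tfrac12+\beta^2(y-e_0)+\exp(\beta p)\,(2\beta H+H_p+HH_v)<0 .
$$
Assumption 1 holds.

Write $|\omega|=\sum_j\omega_j$. Under $\mu$, draw $\omega$ uniformly among vectors with $|\omega|$ even. Under $\mu'$, do the same with $|\omega|$ odd. In both cases any $T$ coordinates are independent fair bits. Demand at a given budget depends on at most one coordinate, so the populations are $T$-equivalent.

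On the compensated path, $\theta=v/\lambda$ reaches $\pi|\omega|$ at $p=\frac12$. It then solves $\theta'=b\psi(2p-1)\cos\theta$. Consequently
$$
\mathrm{CV}=\tfrac12+\exp(\beta)\,\lambda\bigl\{\pi|\omega|+(-1)^{|\omega|}\gamma\bigr\},\qquad
\gamma=\arctan\sinh(ab/2)\in[ab/4,\;ab/2].
$$
The mean of $|\omega|$ is $n/2$ in both populations. Their mean CVs therefore differ by at least $2\lambda\gamma\ge cb/T^2$. The supports of their CV distributions are at least $\lambda\ge c/T^2$ apart. Multiplying by $\bar q\Delta$ restores the original units. ∎

### A.4. Proof of Theorem 2

Move the origin to $(p_0,y_0)$ and write $t$ for the price. Let $c_n$ be the coefficient of $t^n$ in the Taylor expansion of $e(t)$. Taylor remainders are uniform in a smooth population. It is therefore enough to determine which $Ec_n$ are identified.

*Step 1: three closure properties.* Fix two $T$-equivalent smooth populations. On their demand functions, let $\mathcal U_k$ be the uniform closure of the span of the maps $q\mapsto\phi(q(x_1),\dots,q(x_k))$, with $\phi$ continuous. Elements of $\mathcal U_T$ have the same mean in both populations. Say that a bounded vector $c(q)$ *costs $k$* if $\phi(c)\in\mathcal U_k$ for every continuous $\phi$. Continuous transformations and uniform limits do not raise the cost. In addition:

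(a) Products of elements of $\mathcal U_k$ and $\mathcal U_l$ lie in $\mathcal U_{k+l}$.

(b) If a family in $\mathcal U_k$ depends smoothly on a parameter, uniformly in $q$, its derivatives lie in $\mathcal U_k$, as limits of finite differences. In particular, each derivative of $q$ at an interior budget lies in $\mathcal U_1$.

(c) If $c$ costs $k$ and the budget $x(c)$ is continuous in $c$, then $(c,q(x(c)))$ costs $k+1$. Indeed, take a fine continuous partition of unity $(\chi_j)$ with centres $c^j$. Then $\sum_j\chi_j(c)\,\phi(c^j,q(x(c^j)))$ lies in $\mathcal U_{k+1}$ and approximates $\phi(c,q(x(c)))$ uniformly.

*Step 2: $\nu(1)\ge3$ and $\nu(2)\ge5$.* Both $e'=q$ and $e''=q_p+\frac12(q^2)_y$ lie in $\mathcal U_1$.

At an interior base budget $(p,y)$ with demand $q$, put $g(t,s)=q(p+t,\;y+qt+s)-q$. Differentiating (1) at that budget gives
$$
e'''=g_{tt}+g_sg_t,\qquad e''''=g_{ttt}+3g_{ts}g_t+g_sg_{tt}+g_s^2g_t ,
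$$
with all derivatives of $g$ taken at zero.

By (c), the pair $(q,g(t,s))$ costs two. Apply (b) to $g$, $g^2$, $qg^2$ and $g^3$. Since $g(0,0)=0$, this shows that $\mathcal U_2$ contains
$$
g_{tt},\quad g_{ttt},\quad g_sg_t,\quad qg_sg_t,\quad g_s^2g_t,\quad g_sg_{tt}+2g_{ts}g_t .
$$
Differentiating with respect to the base budget shows that it also contains
$$
\partial_p(g_sg_t)+\partial_y(qg_sg_t)=g_{ts}g_t+g_sg_{tt}+2g_s^2g_t .
$$
It therefore contains $g_{ts}g_t$ and $g_sg_{tt}$ separately, and hence $e'''$ and $e''''$.

*Step 3: $\nu(T)\ge T^2/12$.* For $T<6$ this follows from Step 2. Otherwise put $k=\lfloor T/6\rfloor$ and $a_n(t)=\sum_{1\le i\le n}c_it^i$. Uniformly over consumers,
$$
q(t,a_n(t))-a_n'(t)=(n+1)c_{n+1}t^n+O(t^{n+1}).
$$
By (c) and the limit $t\to0$, each further coefficient adds one to the cost.

Let $a=a_{2k}$, and let $\beta(t)$ be the Taylor polynomial of degree $k-1$ of $q_y(t,a(t))$. Then
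$$
t^{-k}\bigl\{q(t,a(t)+t^k)-a'(t)\bigr\}=\beta(t)+O(t^k).
$$
The coefficients of $\beta$, taken in order, also add one each. The vector $c$ of coefficients of $a$ and $\beta$ thus costs $3k$.

The remainder $v=e-a$ solves $v'=\beta(t)v+\rho(t,v)$ with $v(0)=0$, where
$$
\rho(t,v)=q(t,a(t)+v)-a'(t)-\beta(t)v .
$$
As a formal power series, $\rho=\sum_j\rho_j(t)v^j$, with $\rho_0=O(t^{2k})$ and $\rho_1=O(t^k)$. Each coefficient of $\rho$ is affine in the derivatives of $q$ at the origin, with weights polynomial in $c$.

Split the formal solution into parts $v_m$, $m\ge1$, of degree $m$ in the coefficients of $\rho$. Then $v_1'=\beta v_1+\rho_0$ and, for $m\ge2$,
$$
v_m'=\beta v_m+\sum_{j\ge1}\rho_j\sum_{m_1+\dots+m_j=m-1}v_{m_1}\cdots v_{m_j}.
$$
By induction, $v_m=O(t^{(k+1)m+k})$. For $m=1$ the order is at least $2k+1$. For $m\ge2$, each term of the sum has order at least $(k+1)(m-1)+2k$, and integration adds one.

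Take $m=T-3k$. If $n<(k+1)(m+1)+k$, then $c_n$ has degree at most $m$ in the coefficients of $\rho$. By (a) and (b), it lies in $\mathcal U_{3k+m}=\mathcal U_T$. Finally, $(k+1)(m+1)\ge(T/6)(T/2)$.

*Step 4: equivalent populations.* Fix a quadratic $e_0$ with $e_0(0)=0$ and $e_0''<0$, whose slope is positive and strictly affordable on $\mathcal X$. Put $v=y-e_0(t)$. For vectors $u,w$ of $T+1$ polynomials in $(t,v)$, consider
$$
q_A=e_0'(t)+u^\top Aw .
$$
For matrices $A$ in a small ball around zero, these demands are positive, affordable and satisfy the Slutsky condition. Their compensating variation is $e_0(\Delta)+v(\Delta)$, where $v'=u^\top Aw$ and $v(0)=0$.

Let $\Omega=\det(\partial/\partial A_{ij})$. Let $\chi\ge0$ be a nonzero smooth function supported inside the ball. For small $\varepsilon>0$, the uniform density on the ball plus or minus $\varepsilon\,\Omega\chi$ defines two smooth populations.

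They are $T$-equivalent. The characteristic function of $T$ purchases evaluates that of $A$ at a matrix $M=\sum_{i=1}^T\theta_iu(x_i)w(x_i)^\top$, which has rank at most $T$. The Fourier transform of $\Omega\chi$ contains the factor $\det M$, which is then zero.

By integration by parts, their mean CVs differ by
$$
\pm2\varepsilon\int\chi(A)\,\Omega v(\Delta)\,dA. \tag{9}
$$

*Step 5: $\nu(T)\le T^2+T+1$.* Choose $u=(1,t,\dots,t^T)$ and $w=(1,v,vt,\dots,vt^{T-1})$. Then $u^\top Aw=\alpha_A(t)+\beta_A(t)v$, and
$$
v(\Delta)=\int_0^\Delta\alpha_A(s)\exp\Bigl(\int_s^\Delta\beta_A\Bigr)ds .
$$
Applying $\Omega$ replaces $\alpha_A(s)$ by a determinant with rows $i=0,\dots,T$. Its first column is $(s^i)$ and its other columns are $\bigl(\int_s^\Delta t^{i+j-1}dt\bigr)$, $j=1,\dots,T$. By multilinearity, the Vandermonde formula and symmetrisation, this determinant equals
$$
\frac1{T!}\int_{[s,\Delta]^T}\prod_j(t_j-s)\prod_{i<j}(t_j-t_i)^2\,dt=\gamma_T(\Delta-s)^{T^2+T},
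$$
with $\gamma_T>0$. Hence (9) is of exact order $\Delta^{T^2+T+1}$. In particular, $\nu(1)=3$.

*Step 6: $\nu(2)\le5$.* Choose $u=w=(1,t,v)$ and write $H=u^\top Au$. By Picard iteration, the part of $v(\Delta)$ that is cubic in $A$ is
$$
\int_{0<t_1<t_2<t_3<\Delta}(\partial_{v_2}+\partial_{v_3})\partial_{v_3}\prod_{i=1}^3H(t_i,v_i)\Big|_{v_1=v_2=v_3=0}\,dt .
$$
The operator $\Omega$ maps the product to the squared determinant of the three vectors $u(t_i,v_i)$, namely
$$
\bigl\{(t_3-t_2)v_1-(t_3-t_1)v_2+(t_2-t_1)v_3\bigr\}^2 .
$$
At $A=0$, therefore,
$$
\Omega v(\Delta)=-2\int_{0<t_1<t_2<t_3<\Delta}(t_3-t_2)(t_2-t_1)\,dt=-\frac{\Delta^5}{60}.
$$
If $\chi$ is supported close enough to zero, the coefficient of $\Delta^5$ in (9) is nonzero. ∎

### A.5. Proof of Theorem 3

*Sufficiency.* For $k=1,\dots,J$, the budgets $(r,\;m+kr)$ all pass through the bundle of $k$ units and $m$ of the numeraire. Define
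$$
\Gamma_k(m,r)=\max_{l<k}U_l\bigl(m+(k-l)r\bigr)-\max_{l\ge k}U_l\bigl(m+(k-l)r\bigr).
$$
This function is continuous, and strictly increasing in $r$. Let $R_k(m)$ be the lowest $r\in[p_0,p_1]$ with $\Gamma_k\ge0$, or $p_1$ if there is none. Then $R_k$ is continuous, and for $r\in[p_0,p_1)$,
$$
R_k(m)\le r\iff q(r,\;m+kr)<k .
$$
These budgets lie in $\mathcal X$ whenever $m\in y_0-kp_0+[0,(J-k)\Delta]$. On these ranges, the joint distribution of any $J$ reservation prices is identified.

The function $e$ is the minimum of finitely many affine functions with slopes in $\{0,\dots,J\}$. Its left and right slopes at $p$ are optimal quantities at the budget $(p,e(p))$. Let $r_k$ be the first price in $[p_0,p_1)$ at which its right slope is below $k$, or $p_1$ if there is none. Then
$$
p_0=r_{J+1}\le r_J\le\dots\le r_0=p_1,
$$
and $e(p)=m_k+kp$ on $[r_{k+1},r_k]$ for some number $m_k$.

If $r_k<p_1$, a quantity below $k$ is optimal at $(r_k,e(r_k))$, so $\Gamma_k(m_k,r_k)\ge0$. If $r_k>p_0$, a quantity of at least $k$ is optimal there, so $\Gamma_k(m_k,r_k)\le0$. Hence $r_k=R_k(m_k)$. Continuity of $e$ now gives
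$$
m_J=y_0-Jp_0,\qquad m_{k-1}=m_k+R_k(m_k),\qquad \mathrm{CV}=m_0-y_0 . \tag{10}
$$

Run (10) with each reservation price rounded down to the grid $p_0+\varepsilon\mathbb Z$. There are finitely many possible paths. The event that a given path occurs involves $J$ reservation prices at fixed arguments in the ranges above, so its probability is identified. By continuity of the $R_k$, the result converges to CV for every consumer as $\varepsilon\to0$. The distribution of CV is therefore identified.

*Necessity.* Choose $p_0<\rho_J<\dots<\rho_1<p_1$, and put $\bar m=y_0-Jp_0+\sum_{k\ge2}\rho_k$. Take $\lambda>0$ so small that the intervals $[\rho_k-\lambda,\rho_k+\lambda]$ are disjoint and lie in $(p_0,p_1)$. For $\omega\in\{0,1\}^J$, set
$$
R_k(m)=\rho_k+\lambda\omega_k\quad(k\ge2),\qquad
R_1(m)=\rho_1+\frac\lambda4(-1)^{\omega_1}\cos\frac{\pi(m-\bar m)}{\lambda}.
$$
The maps $\tau_k(m)=m+R_k(m)$ are strictly increasing. Define $U_0(m)=m$ and $U_k=\tau_1\circ\dots\circ\tau_k$.

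This consumer strictly prefers $k$ units to $k-1$ exactly when $R_k(y-kp)>p$. The ranges of the $R_k$ are ordered and disjoint, so
$$
q(p,y)=\#\{k:\ R_k(y-kp)>p\},
$$
and the $R_k$ are her reservation prices. At any budget, demand depends on at most one coordinate of $\omega$. The uniform distributions on even and on odd $|\omega|$ are thus $(J-1)$-equivalent. By (10),
$$
\mathrm{CV}=\sum_{k=1}^J\rho_k-Jp_0+\lambda\sum_{k\ge2}\omega_k+\frac\lambda4(-1)^{|\omega|}.
$$
Each $\omega_k$ has mean $\frac12$ in both populations, so the two mean CVs differ by $\lambda/2$. ∎
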